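\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sub}{\#\textup{\textsc{Sub}}}
\newcommand{\IndSub}{\#\textup{\textsc{IndSub}}}
\newcommand{\sharpW}{\#\mathrm{W}[1]}
\newcommand{\size}[1]{\lVert #1\rVert}

\title{A Short Proof of the Dichotomies for\\ Counting Small Sub-Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bressan, Brinkmann, Dell, Roth, and Wellnitz determined when counting the copies, or the induced copies, of a small hypergraph is fixed-parameter tractable. The criteria are the fractional co-independent edge-cover number $\sigma^*$ and the fractional edge-cover number $\rho^*$ of the patterns. Their lower bounds combine complexity monotonicity for hypergraphs, an integrality gap for adaptive width, and two deep theorems of Marx on constraint satisfaction.

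We give a short proof of both dichotomies that uses none of these tools and no width measure. Its main step applies the elementary theorem of Duchet and Meyniel on clique minors to a graph built from a fractional independent set. The proof also raises the exponents in the lower bounds from $\sqrt[4]{\sigma^*}$ to $\sqrt[3]{\sigma^*}$ and from $\sqrt[4]{\rho^*}$ to the optimal $\rho^*$. With one more short argument it shows that the hard cases are $\sharpW$-hard, so the dichotomies do not depend on the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

How hard is it to count the copies of a small pattern $H$ in a large host $G$? For graphs, the answer has been known for over a decade. Copies are easy to count exactly when the patterns have small vertex covers~\cite{CM14}, and induced copies exactly when the patterns have bounded size~\cite{CTW08}. Hypergraphs behave differently, because one edge of the host can locate many vertices of the pattern at once.

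Given a family $\cH$ of hypergraphs, the problem $\Sub(\cH)$ takes $H\in\cH$ and a hypergraph $G$, and asks how many sub-hypergraphs of $G$ are isomorphic to $H$. The problem $\IndSub(\cH)$ asks the same for induced sub-hypergraphs. Both are parametrised by the number of vertices of $H$. Bressan, Brinkmann, Dell, Roth, and Wellnitz~\cite{BBDRW} classified both problems under the Exponential Time Hypothesis (ETH). Their criteria, $\sigma^*$ and $\rho^*$, are simple covering numbers (see Section~\ref{sec:prelim}). Their proof, however, passes through Marx's theory of constraint satisfaction with unbounded arity~\cite{Marx13}.
\begin{center}
Can the two dichotomies be proved from first principles?
\end{center}
We show that they can. Apart from linear programming duality, Hall's theorem, and basic properties of entropy, the only fact that we quote is the standard ETH lower bound for $3$-colouring. We prove the following.

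\begin{mtheorem}\label{thm:sub}
Let $\cH$ be a recursively enumerable hypergraph family.
\begin{itemize}
\item If $\sigma^*$ is bounded on $\cH$, then $\Sub(\cH)$ is fixed-parameter tractable. It can be solved in time $f(H)\cdot\size{G}^{\sigma^*(H)+O(1)}$ for a computable $f$.
\item If $\sigma^*$ is unbounded on $\cH$, then, unless ETH fails, $\Sub(\cH)$ is not fixed-parameter tractable and has no algorithm with running time $f(H)\cdot\size{G}^{o(\sqrt[3]{\sigma^*(H)})}$ for any function $f$. Moreover, $\Sub(\cH)$ is $\sharpW$-hard.
\end{itemize}
\end{mtheorem}

\begin{mtheorem}\label{thm:ind}
Let $\cH$ be a recursively enumerable hypergraph family.
\begin{itemize}
\item If $\rho^*$ is bounded on $\cH$, then $\IndSub(\cH)$ is fixed-parameter tractable. It can be solved in time $f(H)\cdot\size{G}^{\rho^*(H)+O(1)}$ for a computable $f$.
\item If $\rho^*$ is unbounded on $\cH$, then, unless ETH fails, $\IndSub(\cH)$ is not fixed-parameter tractable and has no algorithm with running time $f(H)\cdot\size{G}^{o(\rho^*(H))}$ for any function $f$. Moreover, $\IndSub(\cH)$ is $\sharpW$-hard.
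\end{itemize}
\end{mtheorem}

The two main theorems of~\cite{BBDRW} are these statements with fourth roots in the lower bounds and without the $\sharpW$-hardness.

\paragraph*{Discussion of the proof.}
The lower bounds of~\cite{BBDRW} have two layers. The first extracts homomorphism counts from sub-hypergraph counts, by extending complexity monotonicity~\cite{CDM17} to hypergraphs with a tensor product and Dedekind interpolation. We replace it by inclusion--exclusion and the interpolation of one univariate polynomial (Lemma~\ref{lem:transversals}).

The second layer is a case distinction on adaptive width. Large width is handled by Marx's lower bound for submodular width~\cite{Marx13}. Small width is handled by an integrality gap~\cite{BLR23}, cubic graphs of large treewidth, and Marx's lower bound for treewidth~\cite{Marx10}.\footnote{In this second case, \cite{BBDRW} evaluates the exponent of the hypothetical algorithm at the extracted graph. The algorithm is run on the original pattern, whose invariant can be much larger, and we did not see how to recover the fourth root from that step as written. Our theorems confirm the statements of~\cite{BBDRW}.} We replace this layer by three short combinatorial lemmas (Lemmas~\ref{lem:dm}, \ref{lem:tokens}, and~\ref{lem:quotient}) and a direct encoding (Lemma~\ref{lem:encode}). Our better exponents do not improve Marx's general bound. They exploit the freedom to choose among all quotients, or all edge-super-hypergraphs, of the pattern.

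\paragraph*{Discussion of the hypothesis.}
Two preprints from October 2026 announce that ETH is false~\cite{Ant26,Ope26}; see also~\cite{MIT26}. If they are correct, every statement that ends in ``unless ETH fails'' holds vacuously. We make no use of them: all our lower bounds are explicit reductions. Their announcement is our reason for including $\sharpW$-hardness, which is not needed to recover the theorems of~\cite{BBDRW}. Our exponents also follow from the assumption that finding $k$-cliques takes time $n^{\Omega(k)}$ (Remark~\ref{rem:clique}).

\subsection*{Organisation of the paper}
Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tools} develops a hardness criterion common to both problems. Sections~\ref{sec:sub} and~\ref{sec:ind} prove Main Theorems~\ref{thm:sub} and~\ref{thm:ind}.

\subsection*{Related work}
\subparagraph*{Pattern counting.}
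Our algorithms rest on the fractional edge-cover bound~\cite{GM14,AGM13}. For $\Sub$ we follow the familiar strategy for graph patterns with a small vertex cover (see~\cite{CM14}). The cancellation argument for induced copies is that of the alternating enumerator~\cite{DRSW22,CN25}. For non-induced copies we use the classical device of cloning vertices, and the same sign argument on quotients as~\cite{CDM17}. From~\cite{BBDRW} we keep one structural idea: an independent set outside a maximum independent set can be matched into it, and the matching can be glued into a hard graph.

\subparagraph*{Embeddings into hypergraphs.}
Encoding an instance along connected sets of a hypergraph is due to Marx~\cite{Marx10,Marx13}. The clique embeddings that we use were defined by Fan, Koutris, and Zhao~\cite{FKZ23}. Lanzinger~\cite{Lan26} recently proved that homomorphism problems of unbounded submodular width are $\mathrm{W}[1]$-hard, by combining clique embeddings with an encoding of vertices by digits. Our proof of $\sharpW$-hardness uses his encoding, and we claim no novelty for that step. His theorem could take the place of Marx's in the qualitative part of~\cite{BBDRW}, but the rest of that proof would remain. What we add is a direct construction of the required embeddings from the theorem of Duchet and Meyniel~\cite{DM82}, with no appeal to any general theorem on widths.

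\section{Technical overview}\label{sec:overview}

For the upper bounds, we list the possible images of a set of pattern vertices with small fractional edge-cover number. For $\IndSub$ this set is the whole pattern. For $\Sub$ the remaining vertices are independent, and a small dynamic program counts their placements.

The lower bounds take three steps.
\begin{enumerate}
\item An oracle for copies of $H$ counts colourful copies of any quotient $F$ of $H$. An oracle for induced copies does the same for any $F$ obtained by adding edges to $H$.
\item Suppose that $F$ contains $m$ connected sets such that any two meet a common edge, while no edge meets more than $L$ of them. Then colourful copies of $F$ encode the $3$-colourings of an $n$-vertex graph in a host of size about $3^{nL/m}$.
\item It remains to make $m/L$ large. An optimal fractional independent set lets us place $N\rho^*$ tokens on the vertices, with at most $N$ in each edge. If the independence number is $\alpha$, the Duchet--Meyniel theorem finds a clique minor of order $N\rho^*/(2\alpha)$ among the tokens. This gives $m/L\ge\rho^*/(2\alpha)$.
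\end{enumerate}
For $\IndSub$ we make $\alpha=1$ by adding all pairs as edges. For $\Sub$ we look outside a maximum independent set. Either $\alpha$ is small there, or we find a large matching and glue it into a clique of order about $\sqrt{\alpha}$.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Hypergraphs.}
A hypergraph $H$ consists of a finite set $V(H)$ and a set $E(H)$ of non-empty subsets of $V(H)$. We put $|H|=|V(H)|$ and $\size{H}=|H|+\sum_{e\in E(H)}|e|$, and $[n]=\{1,\dots,n\}$. A \emph{sub-hypergraph} of $G$ is a hypergraph whose vertices and edges are vertices and edges of $G$. The \emph{induced} sub-hypergraph $G[S]$ has vertex set $S$ and all edges of $G$ contained in $S$.

For a map $\varphi$ defined on $V(H)$, let $\varphi(H)$ be the hypergraph with vertex set $\varphi(V(H))$ and edges $\varphi(e)$ for $e\in E(H)$. Hypergraphs of this form are the \emph{quotients} of $H$. If $\varphi(H)$ is a sub-hypergraph of $G$, then $\varphi$ is a \emph{homomorphism} to $G$. An injective homomorphism is an \emph{embedding}. Each copy of $H$ in $G$ is the image of exactly $|\mathrm{Aut}(H)|$ embeddings.

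Two distinct vertices are \emph{adjacent} if they share an edge, and a vertex is \emph{isolated} if it lies in no edge. A non-empty vertex set is \emph{connected} if adjacency makes it a connected graph. A set is \emph{independent} if no two of its vertices are adjacent. We write $\alpha_H(X)$ for the largest size of an independent subset of $X$.

\subparagraph*{Parametrised complexity.}
A problem is \emph{fixed-parameter tractable} if it can be solved in time $f(|H|)\cdot\size{G}^{O(1)}$ with $f$ computable. It is $\sharpW$-hard if counting $k$-cliques reduces to it by a parametrised Turing reduction. ETH asserts that $3$-SAT on $n$ variables has no $2^{o(n)}$-time algorithm. It implies that $3$-colourability of $n$-vertex graphs cannot be decided in time $2^{o(n)}$~\cite{IPZ01}. Exponents written $O(1)$ are absolute constants.

\subparagraph*{Invariants.}
Let $H^+$ be $H$ with an edge $\{v\}$ added for each isolated vertex $v$. A \emph{fractional edge cover} of $X\subseteq V(H)$ is a map $\xi\colon E(H^+)\to\mathbb{R}_{\ge0}$ with $\sum_{e\ni v}\xi(e)\ge1$ for all $v\in X$. Let $\rho^*_H(X)$ be the least total weight of such a map. As in~\cite{BBDRW},
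\[
\rho^*(H)=\rho^*_H(V(H)),\qquad
\sigma^*(H)=\min\{\rho^*_H(X): V(H)\setminus X\text{ is independent}\}.
\]
By linear programming duality, there are non-negative rational weights on $X$ that sum to $\rho^*_H(X)$ and give each edge total weight at most $1$.

Both of our algorithms use the following form of a known bound~\cite{GM14,AGM13}. We include its usual proof, which is Shearer's entropy argument. Call an injective map $\varphi\colon X\to V(G)$ \emph{feasible} if, for every edge $e$ of $H$ that meets $X$, the set $\varphi(e\cap X)$ lies in an edge of $G$ of size $|e|$. For $e\subseteq X$ this says that $\varphi(e)$ is an edge of $G$.

\begin{lemma}\label{lem:list}
For $X\subseteq V(H)$, the feasible maps on $X$ can be listed in time $f(H)\cdot\size{G}^{\rho^*_H(X)+O(1)}$, where $f$ is computable.
\end{lemma}
\begin{proof}
Put $K=|H|!\cdot\size{G}$. For each $e\in E(H^+)$, the feasible maps have at most $K$ different restrictions to $e\cap X$. Suppose that there are $Z\ge1$ feasible maps, and let $\varphi$ be a uniformly random one. Order $X$, and let $h_v$ be the entropy of $\varphi(v)$ conditioned on the images of all earlier vertices. Conditioning only on the earlier vertices in $e$ cannot decrease this entropy. So, by the chain rule, $\sum_{v\in e\cap X}h_v$ is at most the entropy of $\varphi|_{e\cap X}$, which is at most $\log K$. For an optimal fractional edge cover $\xi$ of $X$ we get
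\[
\log Z=\sum_{v\in X}h_v\le\sum_e\xi(e)\sum_{v\in e\cap X}h_v\le\rho^*_H(X)\log K .
\]
Restrictions of feasible maps are feasible, and $\rho^*_H$ is monotone. We can therefore list the feasible maps on each initial segment of $X$ by trying all one-vertex extensions of the maps in the previous list. No list has more than $K^{\rho^*_H(X)}$ entries.
\end{proof}

\section{Transversals and clique embeddings}\label{sec:tools}

In this section the counting problem is either $\Sub$ or $\IndSub$. We call a hypergraph $F$ \emph{available from $H$} if
\begin{itemize}
\item the problem is $\Sub$ and $F$ is a quotient of $H$, or
\item the problem is $\IndSub$, $V(F)=V(H)$, and $E(F)\supseteq E(H)$.
\end{itemize}
A \emph{query} is a call to an oracle for the problem with pattern $H$. The notation $O_H(\cdot)$ hides a factor computable from $H$, from $F$, and from the clique embedding in $F$ once we have fixed one.

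\subsection{Counting transversals}

An \emph{$F$-coloured} hypergraph is a hypergraph $G$ with a map $c\colon V(G)\to V(F)$ that sends every edge of $G$ bijectively onto an edge of $F$. Thus each vertex and each edge of $G$ has a \emph{colour} in the disjoint union $C=V(F)\sqcup E(F)$. A sub-hypergraph of $G$ is \emph{colourful} if every colour in $C$ occurs in it. A \emph{transversal} is a colourful sub-hypergraph with exactly $|F|$ vertices. It has exactly one vertex or edge of each colour, so $c$ maps it isomorphically onto $F$.

\begin{lemma}\label{lem:transversals}
Let $F$ be available from $H$. The transversals of an $F$-coloured hypergraph $G$ can be counted in time $O_H(\size{G}^{O(1)})$ with $O_H(1)$ queries on hosts of size $O_H(\size{G})$.
\end{lemma}
\begin{proof}
For $A\subseteq C$, obtain $G-A$ by deleting all vertices and edges whose colour is in $A$, and all edges that contain a deleted vertex. In each case we compute $\lambda$ times the number of transversals, for a non-zero integer $\lambda$ that is computable from $H$ and $F$.

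\medskip\noindent\emph{The problem $\IndSub$.}
Sum over all $A\subseteq C$ the number of induced copies of $H$ in $G-A$, with sign $(-1)^{|A|}$. Consider the contribution of one set $S$ of $|H|=|F|$ vertices. If some colour does not occur in $G[S]$, then adding it to or removing it from $A$ has no effect on $G[S]$, and the contribution cancels. Otherwise $G[S]$ is a transversal, and every transversal arises in this way from exactly one $S$. Such a set contributes
\[
\lambda=\sum_{\substack{A\subseteq E(F)\\ (V(F),\,E(F)\setminus A)\cong H}}(-1)^{|A|}.
\]
This sum contains the term $A=E(F)\setminus E(H)$, and all its terms have the same $|A|$. Hence $\lambda\ne0$.

\medskip\noindent\emph{The problem $\Sub$.}
Let $G^t$ have vertex set $V(G)\times[t]$, and let its edges be all sets whose projection to $V(G)$ is an edge of $G$. An embedding of $H$ in $G^t$ consists of a homomorphism $\varphi$ from $H$ to $G$ and an injection of each fibre of $\varphi$ into $[t]$. So the number of these embeddings is
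\[
P_G(t)=\sum_{\varphi}w_\varphi(t),\qquad\text{where}\quad
w_\varphi(t)=\prod_{x\in\varphi(V(H))}t(t-1)\cdots\bigl(t-|\varphi^{-1}(x)|+1\bigr).
\]
This is a polynomial of degree at most $|H|$, and we interpolate it from queries with $t=1,\dots,|H|+1$. The edges of $G$ have at most $|F|$ vertices, so these hosts have size $O_H(\size{G})$. We do the same for every $G-A$. By inclusion--exclusion,
\begin{equation}\label{eq:ie}
\sum_{A\subseteq C}(-1)^{|A|}P_{G-A}(t)=\sum_{\varphi:\ \varphi(H)\text{ colourful}}w_\varphi(t).
\end{equation}
The lowest non-zero term of $w_\varphi$ has degree $|\varphi(H)|$, and its coefficient has sign $(-1)^{|H|-|\varphi(H)|}$. If $\varphi(H)$ is colourful, then $|\varphi(H)|\ge|F|$, with equality exactly when $\varphi(H)$ is a transversal. Hence only maps onto transversals contribute to the coefficient of $t^{|F|}$ in~\eqref{eq:ie}. Each transversal is isomorphic to $F$, so it contributes
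\[
\lambda=\sum_{q:\ q(H)=F}\bigl(\text{coefficient of }t^{|F|}\text{ in }w_q(t)\bigr).
\]
This sum is non-empty because $F$ is a quotient of $H$. Its terms are non-zero and have the same sign, so $\lambda\ne0$.
\end{proof}

\subsection{Hardness from clique embeddings}

\begin{definition}[see~\cite{FKZ23}]
A \emph{clique embedding} in $F$ is a non-empty list $B_1,\dots,B_m$ of connected subsets of $V(F)$, repetitions allowed, such that for all $i,j\in[m]$ some edge meets both $B_i$ and $B_j$. Its \emph{load} $L$ is the largest number of members that one edge meets. Its \emph{power} is $m/L$.
\end{definition}

Fix a clique embedding, and associate with each $B_i$ a variable $x_i$ over a finite alphabet $\Sigma$. For $Y\subseteq V(F)$ let $I(Y)=\{i: B_i\cap Y\neq\varnothing\}$, and write $I(v)$ for $I(\{v\})$. A constraint on some of the variables, given as a table, is \emph{local} if their indices all lie in $I(e)$ for one edge $e$. In particular, \emph{every constraint on at most two variables is local}. We merge constraints on the same variables, so that there are $O_H(1)$ of them.

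\begin{lemma}\label{lem:encode}
Let $F$ be available from $H$, fix a clique embedding of load $L$ in $F$, and put $M=|\Sigma|^L$. The solutions of a system of local constraints can be counted in time $O_H(M^{O(1)})$ with $O_H(1)$ queries on hosts of size $O_H(M)$.
\end{lemma}
\begin{proof}
We build an $F$-coloured hypergraph $G$. Its vertices of colour $v$ are the pairs $(v,a)$ with $a\in\Sigma^{I(v)}$. For each $e\in E(F)$ and each $a\in\Sigma^{I(e)}$ that satisfies all constraints within $I(e)$, it has the edge
\[
\{(v,a|_{I(v)}): v\in e\}.
\]
Each $B_i$ is connected and meets an edge, so it contains no isolated vertex. Hence all sets $I(v)$ and $I(e)$ have size at most $L$, and $\size{G}\le\size{F}\cdot M$.

Every solution $a\in\Sigma^m$ gives a transversal with the vertices $(v,a|_{I(v)})$. Conversely, take a transversal with vertices $(v,a_v)$. If $u$ and $v$ share an edge $e$, then $a_u$ and $a_v$ are restrictions of one assignment on $I(e)$, so they agree where both are defined. As $B_i$ is connected, all $a_v$ with $v\in B_i$ give $x_i$ the same value. Thus the $a_v$ are the restrictions of a unique $a\in\Sigma^m$. It satisfies the constraints within each $I(e)$, and these are all the constraints. So solutions correspond bijectively to transversals, and Lemma~\ref{lem:transversals} counts them.
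\end{proof}

\begin{theorem}\label{thm:criterion}
Let $\cH$ be recursively enumerable and let $p\colon\cH\to\mathbb{R}_{\ge0}$ be unbounded. Suppose that whenever $p(H)>1$, some hypergraph available from $H$ has a clique embedding of power at least $p(H)$. Then the counting problem for $\cH$
\begin{enumerate}
\item has no algorithm with running time $f(H)\cdot\size{G}^{o(p(H))}$ for any function $f$, and in particular is not fixed-parameter tractable, unless ETH fails; and
\item is $\sharpW$-hard.
\end{enumerate}
\end{theorem}
\begin{proof}
We can enumerate all triples consisting of $H\in\cH$, a hypergraph $F$ available from $H$, and a clique embedding in $F$.

\medskip\noindent\emph{Part 1.}
Suppose that an algorithm runs in time $f(H)\cdot\size{G}^{g(p(H))}$, where $g\geq 0$ and $g(y)=o(y)$. Fix a triple with $m/L\ge p(H)>1$. Given an $n$-vertex graph, split its vertices into $m$ parts of size at most $\lceil n/m\rceil$. Let $x_i\in\Sigma=[3]^{\lceil n/m\rceil}$ describe a colouring of part $i$. The condition that all edges inside or between two parts are properly coloured involves at most two variables, so it is local. The resulting system has a solution if and only if the graph is $3$-colourable. Here $M\le3^L\cdot3^{n/p(H)}$, so by Lemma~\ref{lem:encode} we decide $3$-colourability in time
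\[
3^{(g(p(H))+O(1))\,n/p(H)}\cdot n^{O(1)},
\]
up to a factor that depends only on the triple. As $p$ is unbounded, for every $\varepsilon>0$ some triple gives time $O(2^{\varepsilon n})$.

Every triple gives a correct algorithm, so we may run them all in parallel. For $T=1,2,4,\dots$, run the enumeration for $T$ steps, then run each algorithm found for $T$ steps, and stop at the first answer. The overhead is polynomial. This single algorithm takes time $2^{o(n)}$, so ETH fails.

\medskip\noindent\emph{Part 2.}
We count the $k$-cliques of an $n$-vertex graph $\Gamma$, where $k\ge2$, using the digit encoding of~\cite{Lan26}. Enumerate triples until one has power at least $k^2$. Replace its clique embedding by a non-empty sublist of maximum power. This sublist has $m\ge k^2L$ members, where $L$ is its load. Put $d=\lceil L/2\rceil$.

By maximality, any $m/2$ or more of the members have load at least $L/2$, so some $d$ of them meet a common edge. Since $\binom k2d\le m/2$, we can greedily choose disjoint groups of $d$ members, one for each pair $i<i'$ in $[k]$, such that the members of each group meet a common edge. Discard the other members.

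Name the vertices of $\Gamma$ by distinct strings in $[b]^d$, where $b=\lceil n^{1/d}\rceil$, and let $\Sigma=[b]^2$. The $j$-th variable in the group of $i<i'$ holds the $j$-th digits of the $i$-th and the $i'$-th clique vertex. We require that each group spells two adjacent vertices of $\Gamma$, and that any two variables holding the same digit of the same clique vertex agree on it. These constraints are local, and their solutions are the ordered $k$-cliques of $\Gamma$. As $M\le b^{2L}\le b^{4d}\le2^{4d}n^4$, and the triple was computed from $k$ alone, Lemma~\ref{lem:encode} gives a parametrised Turing reduction.
\end{proof}

\begin{remark}\label{rem:clique}
Take $\Sigma=V(\Gamma)$ and require $x_i$ and $x_j$ to be adjacent for all $i\neq j$. Then Lemma~\ref{lem:encode} counts $m$-cliques with $M=n^L$. So an algorithm as in Part~1 would give, for every $\delta>0$, arbitrarily large $m$ for which $m$-cliques can be counted in time $O(n^{\delta m})$.
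\end{remark}

\subsection{Finding clique embeddings}

The next lemma is a slightly weakened form of the Duchet--Meyniel theorem, with its classical proof. For a graph $J$, let $\alpha(J)$ be its independence number.

\begin{lemma}[\cite{DM82}]\label{lem:dm}
Every non-empty graph $J$ has at least $|J|/(2\alpha(J))$ disjoint connected vertex sets, any two of which are joined by an edge.
\end{lemma}
\begin{proof}
We use induction on $|J|$. Both $|J|$ and $\alpha(J)$ are additive over components, so some component has ratio at least $|J|/\alpha(J)$. We may therefore assume that $J$ is connected.

Start with $D=S=\{v\}$ for any vertex $v$. While some vertex $w$ has distance exactly two from $D$, add $w$ to $S$, and add to $D$ both $w$ and a neighbour that joins it to $D$. Throughout, $D$ is connected, $S\subseteq D$ is independent, and $|D|=2|S|-1<2\alpha(J)$. At the end, every vertex outside $D$ has a neighbour in $D$.

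If $D=V(J)$, then the single set $D$ suffices. Otherwise, induction gives at least $(|J|-|D|)/(2\alpha(J))>|J|/(2\alpha(J))-1$ sets in $J-D$, and we add $D$ to them.
\end{proof}

\begin{lemma}\label{lem:tokens}
Let $X\subseteq V(F)$ be non-empty and contain no isolated vertex of $F$. Then $F$ has a clique embedding of power at least $\rho^*_F(X)/(2\alpha_F(X))$.
\end{lemma}
\begin{proof}
Take rational weights on $X$ that sum to $\rho^*_F(X)$ and give each edge weight at most $1$, and let $N$ be a common denominator. On each vertex of weight $\mu$, place $N\mu$ tokens. There are $N\rho^*_F(X)$ tokens, and each edge of $F$ contains at most $N$ of them.

Let $J$ be the graph on the tokens in which two tokens are adjacent if some edge of $F$ contains both. Tokens on the same vertex are adjacent, because that vertex is not isolated. Hence $\alpha(J)\le\alpha_F(X)$, and Lemma~\ref{lem:dm} gives $m\ge N\rho^*_F(X)/(2\alpha_F(X))$ sets of tokens. Let $B_i$ consist of the vertices that carry a token of the $i$-th set. Each $B_i$ is connected and meets an edge, and any two meet a common edge. The token sets are disjoint, so the load is at most $N$.
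\end{proof}

\section{Complexity classification for \texorpdfstring{$\Sub$}{\#Sub}}\label{sec:sub}

\paragraph*{Proof of Main Theorem~\ref{thm:sub}: upper bounds.}
By exhaustive search, find $X$ such that $R=V(H)\setminus X$ is independent and $\rho^*_H(X)=\sigma^*(H)$. Every embedding of $H$ in $G$ restricts to a feasible map on $X$. We list these maps by Lemma~\ref{lem:list} and count the embeddings that extend each of them.

Fix a feasible map $\varphi$. It already sends the edges inside $X$ to edges of $G$, and every other edge of $H$ has exactly one vertex in $R$. For $r\in R$ let
\[
Y_r=\{y\in V(G)\setminus\varphi(X):\ \varphi(e\setminus\{r\})\cup\{y\}\in E(G)\text{ for all edges }e\ni r\}.
\]
The extensions of $\varphi$ are the injective maps on $R$ that send each $r$ into $Y_r$. Write $V(G)=\{y_1,\dots,y_n\}$. For $S\subseteq R$, let $a_i(S)$ be the number of such maps from $S$ to $\{y_1,\dots,y_i\}$. Then $a_0(S)$ is $1$ for $S=\varnothing$ and $0$ otherwise, and
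\[
a_i(S)=a_{i-1}(S)+\sum_{r\in S:\ y_i\in Y_r}a_{i-1}(S\setminus\{r\}).
\]
This yields $a_n(R)$ in time $f(H)\cdot\size{G}^{O(1)}$ with $f$ computable. We sum over $\varphi$ and divide by $|\mathrm{Aut}(H)|$. \qed

\paragraph*{Proof of Main Theorem~\ref{thm:sub}: lower bounds.}
By the following lemma, Theorem~\ref{thm:criterion} applies with $p(H)=\frac12\sqrt[3]{\sigma^*(H)}$, which gives all the claimed lower bounds.

\begin{lemma}\label{lem:quotient}
If $s=\sigma^*(H)>1$, then some quotient of $H$ has a clique embedding of power at least $s^{1/3}/2$.
\end{lemma}
\begin{proof}
Let $R$ be a maximum independent set of $H$, and let $X=V(H)\setminus R$. Then $X$ contains no isolated vertex, and $\rho^*_H(X)\ge s$. If $\alpha_H(X)\le s^{2/3}$, then Lemma~\ref{lem:tokens} gives the required embedding in $H$ itself.

Otherwise put $m=\lceil s^{1/3}\rceil\ge2$. As $\binom m2\le s^{2/3}$, there is an independent set $U=\{u_{ij}:1\le i<j\le m\}\subseteq X$ of size $\binom m2$. Every $S\subseteq U$ has at least $|S|$ neighbours in $R$, since otherwise exchanging these neighbours for $S$ would give an independent set larger than $R$. By Hall's theorem, there are distinct $r_{ij}\in R$ such that $u_{ij}$ is adjacent to $r_{ij}$.

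Take new vertices $z_1,\dots,z_m$. Let $q$ send $u_{ij}$ to $z_i$ and $r_{ij}$ to $z_j$, and fix all other vertices. In $q(H)$, any two of the $z_i$ share an edge. An edge of $H$ has at most one vertex in $U$ and at most one in $R$, so an edge of $q(H)$ contains at most two of the $z_i$. Thus $\{z_1\},\dots,\{z_m\}$ is a clique embedding of power at least $m/2$.
\end{proof}

\section{Complexity classification for \texorpdfstring{$\IndSub$}{\#IndSub}}\label{sec:ind}

\paragraph*{Proof of Main Theorem~\ref{thm:ind}: upper bounds.}
The feasible maps on $X=V(H)$ are the embeddings of $H$ in $G$. List them by Lemma~\ref{lem:list}, count those whose image is an induced sub-hypergraph of $G$, and divide by $|\mathrm{Aut}(H)|$. \qed

\paragraph*{Proof of Main Theorem~\ref{thm:ind}: lower bounds.}
Given a non-empty $H$, obtain $F$ by adding all vertex sets of size one or two as edges. Then $F$ is available from $H$, has no isolated vertex, and satisfies $\alpha_F(V(F))=1$. Each new edge is covered by at most two edges of $H^+$, so $\rho^*(H)\le2\rho^*(F)$. By Lemma~\ref{lem:tokens}, $F$ has a clique embedding of power at least $\rho^*(F)/2\ge\rho^*(H)/4$. Theorem~\ref{thm:criterion} with $p(H)=\rho^*(H)/4$ completes the proof. \qed

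\end{document}
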